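# A short proof that degenerate flag varieties of types A and C are Schubert varieties

Claude

*Autonomous unpublished manuscript*

**Abstract.** We reprove the theorem of Cerulli Irelli and Lanini with one argument for types A and C and for all partial flags. A block-matrix factorization shows that the open cell of a degenerate flag variety is a Borel orbit, and the theorem follows by taking closures. We also prove directly the embedding into Grassmannians that this requires. The proof therefore starts from Feigin's original definition. Beyond basic Lie theory and linear algebra, it quotes only the count of Gelfand–Tsetlin patterns.

## 1. The theorem and its earlier proofs

We work over $\mathbb C$. Let $V$ have basis $e_1,\dots,e_N$, where $N=n+1\ge2$, and put $E_d=\operatorname{span}(e_1,\dots,e_d)$.

- In **type A**, $\mathfrak g=\mathfrak{sl}(V)$.
- In **type C**, $N=2m$ and $\mathfrak g=\mathfrak{sp}(V)$. The symplectic form has $\langle e_i,e_j\rangle=\pm1$ if $i+j=N+1$, and $0$ otherwise.

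Write $\mathfrak g=\mathfrak n^-\oplus\mathfrak b$, with $\mathfrak n^-$ strictly lower triangular and $\mathfrak b$ upper triangular. Fix a dominant weight $\lambda\ne0$, viewed as a partition with at most $\operatorname{rank}\mathfrak g$ nonzero parts. Its column lengths are
$$d_k=\#\{j:\lambda_j\ge k\}\qquad(1\le k\le \ell:=\lambda_1).$$
Put $D=\{d_1,\dots,d_\ell\}$. Complete flags correspond to $D=\{1,\dots,\operatorname{rank}\mathfrak g\}$.

Let $V_\lambda$ be the irreducible module with highest weight vector $v$. Filter it by $F_s=U(\mathfrak n^-)_{\le s}\,v$. The elements of $\mathfrak n^-$ induce commuting operators of degree one on $V_\lambda^a=\bigoplus_sF_s/F_{s-1}$. Feigin's **degenerate flag variety** [F1] is
$$\mathcal F^a_\lambda=\overline{\{\exp(x)[v]:x\in\mathfrak n^-\}}\subset\mathbb P(V^a_\lambda).$$

To describe the Schubert variety, put
$$W=(V/E_1)\oplus E_n,\qquad w_k=(e_{k+1},0),\quad w_{n+k}=(0,e_k)\quad(1\le k\le n).$$
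In type C we have $E_n=E_1^\perp$, so $W$ carries the symplectic form
$$\Omega\big((a,b),(a',b')\big)=\langle a,b'\rangle+\langle b,a'\rangle .$$
This form is antidiagonal in the basis $w_1,\dots,w_{2n}$.

Let $G$ be $SL(W)$ or $Sp(W)$, according to the type. Let $B$ be its upper triangular Borel subgroup and $T$ its diagonal torus. Let $G/P$ be the variety of flags $(W_d)_{d\in D}$ with $\dim W_d=2d-1$, isotropic in type C. The permutation
$$\sigma(2k-1)=n+k,\qquad\sigma(2k)=k$$
commutes with $i\mapsto 2n+1-i$, so it lies in the Weyl group in both types. The point $\sigma P$ is the flag $o$ given by
$$o_d=(E_d/E_1)\oplus E_d .$$
Its Schubert variety is $X_\sigma=\overline{B\cdot o}\subset G/P$.

**Theorem** ([CL]). *There is a $T$-equivariant isomorphism $\mathcal F^a_\lambda\simeq X_\sigma$.*

The action of $T$ on $\mathcal F^a_\lambda$ is that of [CL], recalled in (1) below. The statement covers all four cases of [CL], with the same groups $SL_{2n}$ and $Sp_{4m-2}$ and the same Schubert varieties.

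### Previous proofs

I know of two approaches.

1. Cerulli Irelli and Lanini [CL] start from descriptions of $\mathcal F_\lambda^a$ by incidence conditions [F2, FFiL]. These rest on the basis theorems of [FFL1, FFL2] and on the degenerate Plücker relations [F1]. In type A they match the incidence conditions with Schubert rank conditions. They deduce type C by folding. This needs an inductive comparison of two symplectic forms and a theorem on fixed loci in Schubert varieties.

2. Cerulli Irelli, Lanini and Littelmann [CLL] start from the definition and identify $V^a_\lambda$ with a Demazure module. They treat the two types in turn, begin with fundamental weights, and use the presentation of Demazure modules by generators and relations. Their proof also works in positive characteristic, which is not considered here.

Extensions to other degenerations appear in [CFFFR, BCFF, EFFS].

### What is new

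The contribution is the proof, which simplifies the earlier ones in three ways.

- **It compares only open cells.** It needs no equations for either variety. Lemma 1, a factorization of a $2\times2$ block matrix, replaces the arguments of [CL] for all four cases.
- **It quotes nothing about PBW degenerations or Demazure modules.** The one fact needed, Lemma 2, is already part of the input to [CL]. We prove it in §3 by a dimension count, with no straightening law and no defining relations.
- **It needs no folding.** The form $\Omega$ in §2 and the weights $(i-j)^2$ in §3 let the same argument cover both types.

Several ingredients are borrowed. The embedding $\zeta$ is that of [CL]. The matrices $u_x$, and an infinitesimal form of the orbit computation, appear in [CLL]. The map $a\mapsto s_a$ in §3 is Stanley's transfer map [S], applied to Gelfand–Tsetlin patterns in [ABS]. Comparing leading terms of minors with lattice points is a familiar method for toric degenerations; see [K, FFFM, MM].

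The proof occupies §§2–3. Section 4 is not needed for it. It gives an independent short argument for readers who define $\mathcal F^a_\lambda$ by incidence conditions.

## 2. The open cell is a Borel orbit

For $a\in V$, let $a_{>d}$ be $a$ with its first $d$ coordinates set to zero. For $d\in D$, the map
$$\pi_d:(V/E_1)\oplus E_d\to V,\qquad(a,b)\mapsto a_{>d}+b,$$
is surjective with kernel $(E_d/E_1)\oplus0$. Taking preimages gives a closed embedding
$$\zeta:\prod_{d\in D}\operatorname{Gr}_d(V)\hookrightarrow\prod_{d\in D}\operatorname{Gr}_{2d-1}(W),\qquad(V_d)\mapsto(\pi_d^{-1}V_d).$$
Let $t=\operatorname{diag}(t_1,\dots,t_{2n})\in T$ act on the copy of $V$ indexed by $d$ by
$$t\,e_i=t_{n+i}\,e_i\quad(i\le d),\qquad t\,e_i=t_{i-1}\,e_i\quad(i>d).\tag{1}$$
Each $\pi_d$ is then $T$-equivariant, and hence so is $\zeta$.

For $x\in\mathfrak n^-$, let $x_d\in\mathfrak{gl}(V)$ be its lower left block: keep the entries $x_{ij}$ with $j\le d<i$ and set the others to zero. Put
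$$\gamma(x)=\big((1+x_d)E_d\big)_{d\in D}\in\prod_{d\in D}\operatorname{Gr}_d(V).$$

**Lemma 1.** $\zeta(\gamma(\mathfrak n^-))=B\cdot o$.

*Proof.* For $x\in\mathfrak g$, the formula $u_x(a,b)=(a+xb,\,b)$ defines an element of $B$. Factor an arbitrary $g\in B$ according to the two summands of $W$:
$$g=\begin{pmatrix}1&y\\0&1\end{pmatrix}\begin{pmatrix}\alpha&0\\0&\delta\end{pmatrix}.$$
The second factor fixes $o$, because $\alpha$ and $\delta$ are upper triangular. The first factor equals $u_x$ for some $x\in\mathfrak g$:

- In type A, lift $y:E_n\to V/E_1$ to a matrix $x$, and use the free entry $x_{11}$ to make the trace zero.
- In type C, invariance of $\Omega$ on pairs of vectors in $0\oplus E_n$ says that $\langle yb,b'\rangle$ is a symmetric form on $E_n$. Extend it to a symmetric form on $V$. The extension is $\langle x\,\cdot,\cdot\rangle$ for some $x\in\mathfrak{sp}(V)$.

We have $u_{x+x'}=u_xu_{x'}$, and $u_{x'}$ fixes $o$ for $x'\in\mathfrak b$. Hence $B\cdot o=\{u_xo:x\in\mathfrak n^-\}$. Finally,
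$$u_xo_d=\{(a+xb,\,b):a\in E_d/E_1,\ b\in E_d\}$$
contains $\ker\pi_d$, and $\pi_d$ maps it onto $(1+x_d)E_d$. So $u_xo=\zeta(\gamma(x))$. ∎

**Lemma 2.** *The assignment $\exp(x)[v]\mapsto\gamma(x)$ extends to an isomorphism $\mathcal F^a_\lambda\simeq\overline{\gamma(\mathfrak n^-)}$.*

This is the usual embedding of $\mathcal F^a_\lambda$ in a product of Grassmannians [F2, FFiL], through which the action (1) is defined. We prove it in §3.

**Proof of the Theorem.** Since $\zeta$ is a $T$-equivariant closed embedding, the two lemmas give
$$\mathcal F^a_\lambda\simeq\overline{\gamma(\mathfrak n^-)}\ \xrightarrow[\ \zeta\ ]{\sim}\ \overline{B\cdot o}=X_\sigma.\qquad∎$$

## 3. Proof of Lemma 2

Let $L$ be the space of polynomial functions of $x\in\mathfrak n^-$ spanned by the products $\Delta_1\cdots\Delta_\ell$. Here $\Delta_k$ is any minor of $x$ with row indices $>d_k$ and column indices $\le d_k$, and the empty minor is $1$.

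### Step 1: $\dim L\ge\dim V_\lambda$

Let $R$ be the set of positions $(i,j)$ with $1\le j\le i\le N$. In type C, require also $i+j\le N+1$. Order $R$ componentwise, and let $R^\circ$ be the subset where $i>j$.

The entries $x_p$ with $p\in R^\circ$ are coordinates on $\mathfrak n^-$. In type C the other entries are given by $x_{ij}=\pm x_{N+1-j,\,N+1-i}$.

A **pattern** is a weakly decreasing function $a:R\to\mathbb Z_{\ge0}$ with $a(j,j)=\lambda_j$ whenever $(j,j)\in R$. Read along the diagonals $i-j=0,1,2,\dots$, a pattern is a sequence of interlacing rows starting with $\lambda$. The row lengths are $N,N-1,\dots,1$ in type A and $m,m,m-1,m-1,\dots,1,1$ in type C.

These are the ordinary and symplectic Gelfand–Tsetlin patterns. By the classical branching rules [GW, Theorems 8.1.1 and 8.1.5], *there are exactly $\dim V_\lambda$ of them*. We attach linearly independent elements of $L$ to them.

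*Leading terms.* Give $x_{ij}$ weight $(i-j)^2$. This respects the symmetry of the entries in type C. Consider a minor below the diagonal, with rows $i_1>\dots>i_r$ and columns $j_1<\dots<j_r$. Its term indexed by a permutation $\tau$ has weight
$$\sum_h(i_h-j_{\tau(h)})^2=\text{const}-2\sum_hi_hj_{\tau(h)} .$$
By the rearrangement inequality, the unique term of largest weight is $\pm x_{i_1j_1}\cdots x_{i_rj_r}$.

*From a pattern to a product of minors.* Fix a pattern $a$. For $1\le k\le\ell$, let $A_k$ consist of the maximal elements of $\{p\in R:a(p)\ge k\}$ that lie in $R^\circ$. Every $(i,j)\in A_k$ satisfies $j\le d_k<i$:

- We have $\lambda_j=a(j,j)\ge a(i,j)\ge k$, so $j\le d_k$.
- If $i\le d_k$, then $(i,i)\in R$ and $a(i,i)\ge k$, which contradicts the maximality of $(i,j)$.

Since $A_k$ is an antichain, it can be listed with rows strictly decreasing and columns strictly increasing. The minor $\Delta_k$ on these rows and columns therefore has leading monomial $\prod_{p\in A_k}x_p$. So $\Delta_1\cdots\Delta_\ell$ lies in $L$ and has leading monomial $\prod_{p\in R^\circ}x_p^{s_a(p)}$, where
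$$s_a(p)=\#\{k:p\in A_k\}=a(p)-\max_{q>p}a(q),\qquad\max\varnothing=0.$$

The diagonal values of $a$ are fixed, so this formula recovers $a$ from $s_a$, working downwards from the maximal elements of $R$. Distinct patterns thus give distinct leading monomials. The corresponding products are linearly independent, which proves the inequality.

### Step 2: the embedding

Realize $V_\lambda$ as the submodule of
$$M=\bigotimes_{k=1}^\ell\Lambda^{d_k}V\qquad\text{generated by}\qquad v=\bigotimes_{k=1}^\ell e_1\wedge\dots\wedge e_{d_k}.$$
Grade $\Lambda^dV$ by the number of indices greater than $d$ in a basis wedge, and give $M$ the total grading.

Let $x\in\mathfrak n^-$. On $\Lambda^dV$, the matrix $x_d$ raises the degree by one, while the block diagonal matrix $x-x_d$ preserves it. So $x$ acts on $M$ as an operator of degree zero plus the operator of degree one
$$x^+=\sum_k(x_{d_k}\text{ acting on the $k$-th factor}).$$
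In particular $F_s\subset M_{\le s}$. Taking the component of degree $s$ on $F_s/F_{s-1}$ defines a linear map
$$\varphi:V^a_\lambda\to M,\qquad\varphi(v)=v,\qquad\varphi\circ x=x^+\circ\varphi .$$
Since $x_d^2=0$, we get
$$\varphi(\exp(x)v)=\exp(x^+)v=\bigotimes_{k=1}^\ell\ (1+x_{d_k})e_1\wedge\dots\wedge(1+x_{d_k})e_{d_k}.\tag{2}$$

Up to sign, the coordinates of the right side are exactly the products of minors that span $L$. By the left side, each is the pullback of a linear form on $\operatorname{im}\varphi$. Step 1 now gives
$$\operatorname{rank}\varphi\ \ge\ \dim L\ \ge\ \dim V_\lambda=\dim V_\lambda^a .$$
Hence $\varphi$ is injective, and it induces a closed embedding $\mathbb P(V^a_\lambda)\hookrightarrow\mathbb P(M)$.

By (2), this embedding sends $\exp(x)[v]$ to the image of $\gamma(x)$ under the Plücker–Segre closed embedding $\prod_{d\in D}\operatorname{Gr}_d(V)\hookrightarrow\mathbb P(M)$. Taking closures proves Lemma 2 and completes the proof of the Theorem. ∎

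## 4. Complement: the incidence descriptions

For $d\le d'$, let $\operatorname{pr}_{d,d'}$ be the projection of $V$ that kills $e_{d+1},\dots,e_{d'}$ and fixes the other basis vectors. Let $Z\subset\prod_{d\in D}\operatorname{Gr}_d(V)$ be the reduced closed subset defined by:

1. $\operatorname{pr}_{d,d'}V_d\subset V_{d'}$ for all $d<d'$ in $D$;
2. in type C, $\operatorname{pr}_{d,N-d}V_d$ is isotropic for all $d\in D$.

This is the model used in [CL], where the basis is numbered $f_k=e_{k+1}$ for $k\le n$, and $f_{n+1}=e_1$. In type C they also list the redundant spaces $V_{N-d}=V_d^\perp$ and impose condition 1 on the longer list. That is equivalent to conditions 1 and 2, because $\operatorname{pr}_{d,d'}$ is adjoint to $\operatorname{pr}_{N-d',N-d}$.

We use the standard tableau criterion for the Bruhat order in types A and C [P]. Write the index set of each coordinate subspace in increasing order. A coordinate flag $p\in G/P$ lies in the closure of the $B$-orbit of a coordinate flag $q$ if and only if each index set of $p$ is entrywise at most the corresponding index set of $q$.

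**Proposition.** $\zeta(Z)=X_\sigma$.

*Proof.* On the domain of $\pi_d$ we have
$$\pi_{d'}=\operatorname{pr}_{d,d'}\pi_d,\qquad\text{and in type C}\qquad\Omega(w,w')=\langle\operatorname{pr}_{d,N-d}\pi_dw,\ \operatorname{pr}_{d,N-d}\pi_dw'\rangle .$$
The first identity is immediate. For the second, note that $\operatorname{pr}_{d,N-d}\pi_d(a,b)=a_{>N-d}+b$. The first $d$ and the last $d$ basis vectors span isotropic spaces, and $E_d^\perp=E_{N-d}$. So the right side expands to $\langle a,b'\rangle+\langle b,a'\rangle$.

Conditions 1 and 2 therefore say that the spaces $\pi_d^{-1}V_d$ are nested and, in type C, isotropic. Thus
$$\zeta(Z)=\{(W_d)\in G/P:\ \operatorname{span}(w_1,\dots,w_{d-1})\subset W_d\subset\operatorname{span}(w_1,\dots,w_{n+d})\}.$$
This set is closed and $B$-stable, and it contains $o$. So it contains $X_\sigma$ and is the union of the $B$-orbits of its coordinate flags. The index sets of any such flag are entrywise at most $\{1,\dots,d-1,n+1,\dots,n+d\}$, which are those of $o$. The criterion gives $\zeta(Z)\subset X_\sigma$. ∎

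The Proposition uses neither lemma, so it proves the Theorem on its own if $Z$ is taken as the definition. Combined with §§2–3, it reproves the descriptions $\mathcal F^a_\lambda\simeq Z$ of [F2, FFiL], from which [CL] starts.
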